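# Smooth mean field games with common noise need not have strong equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean field games with common noise have weak equilibria under general assumptions. Equilibria adapted to the common noise, called strong, are known to exist only under additional structure. We show that smoothness and nondegeneracy do not suffice. For every dimension, horizon and level of idiosyncratic noise, we construct a game with quadratic Hamiltonian, additive noise and bounded $C^\infty$ costs that has no strong equilibrium for any positive intensity of the common noise. Its weak equilibrium is unique in law and uses one fair coin, tossed at time $T/2$. The proof extends the dimension reduction of Lasry, Lions and Seeger: every second-order forward–backward system in a large finite-dimensional class is the exact reduction of such a game.

## 1. The problem and the results

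### 1.1 The game

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Fix $d\ge1$, $T>0$, $\sigma,\sigma_0\ge0$ and $m_0\in\mathcal P(\mathbb T^d)$. A *basis* is a complete probability space carrying:

- a filtration $\mathbb G=(\mathcal G_t)_{t\le T}$ satisfying the usual conditions, which represents public information;
- a $d$-dimensional $\mathbb G$-Brownian motion $B$, the common noise;
- a $d$-dimensional Brownian motion $W$ and a variable $X_0\sim m_0$, such that $X_0$, $W$ and $\mathcal G_T$ are independent.

Let $\mathbb F$ be the usual augmentation of $\mathcal G_t\vee\sigma(X_0,W_s:s\le t)$, and write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal G_t]$. A *control* is an $\mathbb F$-progressive process $\alpha$ with $\mathbb E\int_0^T|\alpha_t|^2dt<\infty$. Given a continuous $\mathbb G$-adapted flow $(m_t)$ in $\mathcal P(\mathbb T^d)$, the state and cost are

$$X_t=X_0+\int_0^t\alpha_u\,du+\sigma W_t+\sigma_0B_t,$$

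$$J(\alpha;m)=\mathbb E\Big[\int_0^T\Big(\tfrac12|\alpha_t|^2+F(X_t,m_t)\Big)dt+G(X_T,m_T)\Big].$$

The flow $m$ is an *equilibrium* if $m_t=\operatorname{Law}(X_t\mid\mathcal G_t)$ for all $t$, for some minimizer $\alpha$ of $J(\cdot\,;m)$. By independence, this conditional law equals $\operatorname{Law}(X_t\mid\mathcal G_T)$.

A *weak equilibrium* is an equilibrium on some basis. It is *strong* if $m$ is adapted to the augmented filtration of $B$.

We regard $X$ as $\mathbb R^d$-valued and take its law modulo $2\pi$. All results therefore also hold on $\mathbb R^d$ with periodic costs.

### 1.2 Previous results

Carmona, Delarue and Lacker [8] proved that weak equilibria exist under general assumptions; see also [5, 7]. Strong equilibria are known to exist in the following situations:

- under Lasry–Lions monotonicity [4, 5, 6, 8] or displacement monotonicity [1];
- on short horizons [7];
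- in translation-invariant games [16];
- in linear-quadratic games with interaction through the mean [13];
- in submodular games [10, 11];
- under the structural condition of Bayraktar, He, Yu and Yuan [3].

Two other existence results change the consistency condition. Tangpi and Wang [20] condition on the current value of the noise, and Djete [12] imposes consistency only in law. In the words of [11], "under lack of uniqueness, existence of strong solutions remains mainly an open question."

The only negative result I know is in [8, Section 5]. There the conditional mean is made to solve an SDE with merely continuous coefficients and no strong solution, such as Barlow's [2]. That mechanism disappears when the coefficients are Lipschitz, or when the common noise is additive and nondegenerate. It leaves open whether the standard model above, with smooth $F$ and $G$, always has a strong equilibrium. We show that it does not.

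### 1.3 New results

Put $\mathbf z(m)=\big(\int e^{ikx_1}m(dx)\big)_{k=1}^K\in\mathbb C^K$. A *smooth $K$-moment cost* is a function

$$F(x,m)=\hat F(x_1,\mathbf z(m)),\qquad \hat F\in C_c^\infty(\mathbb T\times\mathbb C^K).$$

Such a cost has bounded derivatives of all orders in $x$ and $m$.

Let $\tau=T/2$. A *coin* is a $\mathcal G_\tau$-measurable variable $\eta\in\{-1,1\}$ with $\mathbb E_t\eta=0$ for every $t<\tau$.

**Theorem 1.** *Let $d\ge1$, $T>0$ and $\sigma\ge0$. There are smooth $8$-moment costs $F,G$ and an initial law $m_0$ with smooth positive density such that the following hold for every $\sigma_0>0$.*

1. *On every basis, equilibria are in bijection with coins. The equilibrium is a measurable function of $(B,\eta)$, and $\eta$ is a measurable function of $m_T$. These functions do not depend on the basis.*
2. *A weak equilibrium exists, and the law of $(B,m)$ is unique.*
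3. *There is no strong equilibrium.*
4. *There is no equilibrium on any basis with $\mathcal G_\tau=\sigma(\bigcup_{t<\tau}\mathcal G_t)$. In particular, adding independent Brownian motions, or an independent initial randomization, to the filtration of $B$ does not restore existence.*

For $\sigma_0=0$ the same game has a deterministic equilibrium. Thus an arbitrarily small common noise can destroy strong existence. In Section 5 we also show that, when $\sigma>0$, closed-loop Nash equilibria of the $N$-player games converge to the equilibrium with the coin.

Theorem 1 follows from a reduction theorem. Put $\theta_t=\sigma_0B^1_t$. For bounded smooth $f,g:\mathbb T\times\mathbb R^n\to\mathbb R^n$, consider

$$q_0=0,\qquad \dot q_t=\mathbb E_t\Big[g(\theta_T,q_T)+\int_t^Tf(\theta_u,q_u)\,du\Big].\tag{R}$$

The unknown $q$ is $\mathbb G$-adapted and absolutely continuous. Conditional expectations are taken in càdlàg versions. Equivalently, (R) is the forward–backward system $dq=p\,dt$, $dp=-f\,dt+dM$, $p_T=g$, with $M$ a $\mathbb G$-martingale.

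**Theorem 2.** *Let $d,n\ge1$, $T>0$, $\sigma\ge0$, and let $f,g$ be bounded and smooth. There are smooth $(n+1)$-moment costs $F,G$ and a law $m_0$ with smooth positive density with the following property. For every $\sigma_0\ge0$ and every basis, equilibria $m$ are in bijection with solutions $q$ of (R). Under this bijection, $m_t$ is a fixed continuous function of $(t,\theta_t,q_t)$, and $q_t$ is a fixed Borel function of $m_t$.*

*The first and second $x$-derivatives of $F$ and $G$ can be taken arbitrarily small.*

### 1.4 Where the ideas come from

The starting point is the idea of Lasry, Lions and Seeger [17]. If the data depend on the population through finitely many well-chosen moments, the game can reduce exactly to a finite-dimensional forward–backward system. Their exact reductions concern deterministic games and rely on an algebraic identity for the Hamiltonian. We use the idea in reverse: we prescribe the reduced system and build the game. This requires handling both noises and proving that *every* equilibrium reduces.

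We also use two classical facts. One-dimensional optimal transport is linear in quantile coordinates, and a diffusion's drift splits into current and osmotic velocities, as in Nelson [19] and Conforti [9].

The reduced counterexample draws on two ideas from discrete-time games. Harris, Reny and Robson [14] showed that public randomization can be necessary for existence. Levy and McLennan [18] used a perturbation too erratic for a regular function to match, which inspired Step 3 below.

## 2. A reduced system that forces a coin toss

Fix smooth functions on $\mathbb R$ with the following properties.

- $h$ is odd and bounded, $0\le h'\le1$, $h(s)=s$ for $|s|\le1$, and $|h(s)|<|s|$ for $|s|>1$.
- $\chi\ge0$ is positive exactly on $(-1,1)$.
- $\psi\ge0$ is positive exactly on $(-\infty,\tau)$. Put $c(t)=\int_t^\infty(u-t)\psi(u)\,du$.
- $\gamma_4\ge0$ is positive exactly on $(\tau,T)$ and has integral $1$.
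- $\gamma_5=c^2$.
- $\gamma_6\ge0$ is positive exactly on $(0,\tau/2)$.

Take $n=7$, write $q=(q^1,\dots,q^7)$, and define $f,g$ by this table.

| $j$ | $f^j(\theta,q)$ | $g^j(\theta,q)$ |
|---|---|---|
| 1 | $0$ | $1$ |
| 2 | $0$ | $h(q^4)+\tanh(q^6q^7-q^5)$ |
| 3 | $0$ | $\chi(g^2(\theta,q))$ |
| 4 | $\frac12\gamma_4''(q^1)\,q^2$ | $0$ |
| 5 | $\frac12\gamma_5''(q^1)\,q^2$ | $0$ |
| 6 | $\frac12\gamma_6''(q^1)\,q^3$ | $0$ |
| 7 | $\psi(q^1)\sin\theta$ | $0$ |

Multiply $f$ and $g$ by a smooth compactly supported function of $q$ with values in $[0,1]$. Any solution of (R) has $q^1,q^2,q^3$ bounded independently of this cutoff. The same then holds for $q^4,\dots,q^7$. Choose the cutoff equal to $1$ on the resulting bounded set. Then $f,g\in C_c^\infty(\mathbb T\times\mathbb R^7)$, and the cutoff can be ignored. Note that $f$ and $g$ do not depend on $\sigma_0$.

**Proposition 3.** *Let $\sigma_0>0$. On any basis, $q\mapsto q^2_T/\tau$ is a bijection from solutions of (R) to coins. The solution associated with a coin $\eta$ is a fixed measurable function of $(B,\eta)$.*

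**Proof.**

*Step 1: a scalar equation.* Let $q$ be a solution. Put $\eta=g^2(\theta_T,q_T)$ and $\eta_t=\mathbb E_t\eta$. Then

$$q^1_t=t,\qquad \dot q^2_t=\eta_t,\qquad \dot q^3_t=\mathbb E_t\chi(\eta).\tag{1}$$

Suppose that $x_0=0$, that $\dot x$ is a bounded martingale, and that $\gamma$ is smooth with $\gamma(T)=\gamma'(T)=0$. For $u\ge t$ we have $\mathbb E_tx_u=x_t+(u-t)\dot x_t$, so

$$\mathbb E_t\int_t^T\tfrac12\gamma''(u)x_u\,du=\tfrac12\big(\gamma(t)\dot x_t-\gamma'(t)x_t\big).\tag{2}$$

The integral of the right side over $[0,T]$ is $\int_0^T\gamma\dot x\,dt$. Hence the terminal values $y=q_T^4$, $D=q_T^5$ and $\lambda=q_T^6$ are

$$y=\int_\tau^T\gamma_4\eta_t\,dt,\qquad D=\int_0^\tau c^2\eta_t\,dt,\qquad \lambda=\int_0^{\tau/2}\gamma_6\,\mathbb E_t\chi(\eta)\,dt.\tag{3}$$

Let $\kappa=\sigma_0^2/2$. The process $U_t=e^{\kappa t}\sin\theta_t$ satisfies $dU=H\,dB^1$, where $H_t=\sigma_0e^{\kappa t}\cos\theta_t$. Put

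$$c_*(t)=\int_t^\infty(u-t)e^{-\kappa u}\psi(u)\,du.$$

Then $0<c_*\le c\le e^{\kappa T}c_*$ on $[0,\tau)$, and $\dot q^7_t=-c_*'(t)U_t$. Integration by parts gives

$$I:=q^7_T=\int_0^\tau c_*(t)H_t\,dB^1_t.$$

The definition of $\eta$ now reads

$$\eta=h(y)+\tanh w,\qquad w:=\lambda I-D.\tag{4}$$

Conversely, a bounded $\mathcal G_T$-measurable $\eta$ satisfying (3) and (4) determines a solution of (R) through (1), (2) and the formula for $\dot q^7$. We show that these $\eta$ are exactly the coins.

*Step 2: $\eta$ is known at time $\tau$.* The variable $w$ is $\mathcal G_\tau$-measurable, and so is $h(\eta_\tau)+\tanh w$. Since $\eta_\tau$ is the best $\mathcal G_\tau$-measurable approximation of $\eta$ in $L^2$,

$$\|\eta-\eta_\tau\|_2\le\|h(y)-h(\eta_\tau)\|_2\le\int_\tau^T\gamma_4(t)\,\|\eta_t-\eta_\tau\|_2\,dt.$$

The norm $\|\eta_t-\eta_\tau\|_2$ is at most $\|\eta-\eta_\tau\|_2$, and it tends to $0$ as $t\downarrow\tau$. As $\gamma_4$ is a positive probability density on $(\tau,T)$, this forces $\eta=\eta_\tau$. Therefore $y=\eta$, and

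$$\tanh w=\eta-h(\eta).$$

In particular,

$$\eta w\ge0,\qquad\text{and}\qquad w=0\iff|\eta|\le1.\tag{5}$$

*Step 3: $\mathbb P(w=0,\ \lambda>0)=0$.* The point is that, just before $\tau$, the fluctuations of $I$ are too large for $D$ to cancel. For $s\in(\tau/2,\tau)$, put

$$\rho_s=\Big(\int_s^\tau c_*^2\,dt\Big)^{1/2}>0,\qquad \Gamma_s=\frac1{\rho_s}\int_s^\tau c_*\,dB^1.$$

The variable $\Gamma_s$ is standard normal and independent of $\mathcal G_s$. The variable $\lambda$ is bounded and $\mathcal G_s$-measurable. Splitting the integrals in $w$ at time $s$ gives

$$w=w_s+\rho_s(\lambda H_s\Gamma_s+e_s),$$

where $w_s$ is $\mathcal G_s$-measurable and

$$\rho_se_s=\lambda\int_s^\tau c_*(t)(H_t-H_s)\,dB_t^1-\int_s^\tau c^2\eta_t\,dt.$$

By Itô's isometry,

$$\|e_s\|_2\le\|\lambda\|_\infty\sup_{s\le t\le\tau}\|H_t-H_s\|_2+e^{2\kappa T}\|\eta\|_\infty\,\rho_s,$$

which tends to $0$ as $s\uparrow\tau$.

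Let $a,b>0$. On the event $\{w=0,\ |e_s|\le b,\ |\lambda H_s|>a\}$, the variable $\Gamma_s$ lies in a $\mathcal G_s$-measurable interval of length at most $2b/a$. Its density is less than $1/2$, so

$$\mathbb P(w=0,\ |\lambda H_s|>a)\le\mathbb P(|e_s|>b)+b/a.$$

Let $s\uparrow\tau$, using Fatou's lemma and the continuity of $H$. Then let $b\downarrow0$, and finally $a\downarrow0$. We obtain $\mathbb P(w=0,\ \lambda H_\tau\ne0)=0$. Since $\sigma_0>0$, we have $H_\tau\ne0$ almost surely, which proves the claim.

*Step 4: $|\eta|\ge1$.* For each $t$, $\mathbb E_t\chi(\eta)>0$ almost surely on $\{\chi(\eta)>0\}$. By Fubini's theorem, $\lambda>0$ almost surely on $\{|\eta|<1\}$. On this event $w=0$ by (5), so it is null by Step 3. It follows that $\chi(\eta)=0$ and $\lambda=0$.

*Step 5: $\eta$ is a coin.* Now $w=-D$, and (5) gives

$$0\le\mathbb E[\eta w]=-\int_0^\tau c(t)^2\,\mathbb E[\eta_t^2]\,dt.$$

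Since $\mathbb E[\eta_t^2]$ is nondecreasing, $\eta_t=0$ for every $t<\tau$. Thus $w=0$, and $|\eta|\le1$ by (5). Together with Steps 2 and 4, this shows that $\eta$ is a coin.

Conversely, a coin gives $y=\eta$ and $D=\lambda=0$, so (4) holds. In this case $q^2_t=\eta\,(t-\tau)_+$ and $q^3=0$. Formula (2) makes $q^4,q^5,q^6$ deterministic functions of $(t,\eta)$, and $q^7$ is a functional of $B$. Finally, $q^2_T=\tau\eta$. ∎

## 3. Proof of the reduction theorem

### 3.1 The optimality condition

**Lemma 4.** *Let $F,G$ be smooth moment costs with $T^2\|D_x^2F\|_\infty+T\|D_x^2G\|_\infty<1$. For every flow $m$, the functional $J(\cdot\,;m)$ is strictly convex. A control is optimal if and only if, $dt\otimes d\mathbb P$-almost everywhere,*

$$\alpha_t=-\mathbb E\Big[D_xG(X_T,m_T)+\int_t^TD_xF(X_u,m_u)\,du\ \Big|\ \mathcal F_t\Big].\tag{6}$$

**Proof.** Replacing $\alpha$ by $\alpha+s\beta$ adds $s\int_0^t\beta$ to $X_t$, and $|\int_0^t\beta|^2\le T\int_0^T|\beta|^2$. So the second derivative of $J$ in $s$ is at least

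$$\big(1-T^2\|D_x^2F\|_\infty-T\|D_x^2G\|_\infty\big)\,\mathbb E\int_0^T|\beta_t|^2dt.$$

By Fubini's theorem, the first derivative at $s=0$ is

$$\mathbb E\int_0^T\beta_t\cdot\Big(\alpha_t+D_xG(X_T,m_T)+\int_t^TD_xF(X_u,m_u)\,du\Big)dt.$$

It vanishes for all controls $\beta$ exactly when (6) holds. ∎

We write the rest of the proof for $d=1$ and treat general $d$ at the end. Set

$$K=n+1,\qquad \nu=\sigma^2/2,\qquad \Lambda=\operatorname{diag}(\nu k^2)_{k=1}^K,\qquad \mathbf e=(1,0,\dots,0)\in\mathbb R^K.$$

We use maximum norms on $\mathbb R^n$, $\mathbb R^K$ and $\mathbb C^K$. Constants $C$ depend only on $n,T,\sigma$. The parameter $\delta>0$ will be small in terms of these.

### 3.2 A finite-dimensional family of measures

Let

$$\varphi_k(\xi)=-\frac2k\sin k\xi,\qquad Q(\xi,r)=\xi+\sum_{k=1}^Kr_k\varphi_k(\xi).$$

For $r$ in a small neighborhood $\mathcal O$ of $0\in\mathbb R^K$, the map $Q(\cdot,r)$ is an odd increasing diffeomorphism of $\mathbb R$ that commutes with translation by $2\pi$. Let $\Xi(\cdot,r)$ be its inverse.

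Let $\mu_{r,\theta}\in\mathcal P(\mathbb T)$ be the law of $\theta+Q(\xi,r)$ for uniform $\xi$. The density of $\mu_{r,0}$ is $\varrho(x,r)=\Xi_x(x,r)/2\pi$. Our initial law is

$$m_0=\mu_{\delta\mathbf e,0}.$$

For $p\in\mathbb R^K$, define

$$V(x,r)=\big(\varphi_k(\Xi(x,r))\big)_{k=1}^K,\qquad S(x,r)=\nu\,\partial_x\log\varrho,\qquad A(x,r,p)=p\cdot V+S.$$

Fix $p$, and write $v=p\cdot V$ and $\mathcal D=p\cdot\nabla_r$. Differentiating $\Xi(Q(\xi,r),r)=\xi$ gives $\mathcal D\Xi+v\,\Xi_x=0$. Consequently

$$\mathcal Dv+vv_x=0,\qquad \mathcal D\varrho+(\varrho v)_x=0,\qquad \mathcal DS+(vS)_x+\nu v_{xx}=0.$$

The third identity follows from the second by dividing by $\varrho$ and applying $\nu\partial_x$. Using $\varrho S=\nu\varrho_x$ in the second identity, and adding the first and third, we obtain

$$\mathcal D\varrho=\nu\varrho_{xx}-(\varrho A)_x,\tag{7}$$

$$\mathcal DA+AA_x+\nu A_{xx}=SS_x+\nu S_{xx}.\tag{8}$$

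The right side of (8) does not depend on $p$. This is what allows a cost depending only on $(x,m)$ to compensate for it.

Define

$$P(x,r)=SS_x+\nu S_{xx}+(\Lambda^2r)\cdot V,\qquad R(x,r)=(\Lambda r)\cdot V-S.$$

The functions $V,P,R$ are smooth, and they are odd and periodic in $x$. The expansion $\Xi=x-\sum_kr_k\varphi_k(x)+O(|r|^2)$ holds with all $x$-derivatives. Hence

$$S=\sum_k\nu k^2r_k\varphi_k(x)+O(|r|^2),\qquad V_k=\varphi_k(x)+O(|r|).$$

So the terms of order $0$ and $1$ in $r$ cancel in $P$ and $R$. After shrinking $\mathcal O$,

$$|P|+|P_x|+|R|+|R_x|\le C|r|^2,\qquad |\nabla_rP|+|\nabla_rR|\le C|r|.\tag{9}$$

### 3.3 Exact motions within the family

An *input* is a pair $(a,b)$, where $a$ is a $\mathbb G$-progressive process in $\mathbb R^K$, $b$ is a $\mathcal G_T$-measurable vector in $\mathbb R^K$, and $|a_t|,|b|\le\delta^2$.

**Lemma 5.** *For every input, the linear problem*

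$$r_0=\delta\mathbf e,\qquad \dot r_t=\mathbb E_t\Big[b-\Lambda r_T+\int_t^T(a_u-\Lambda^2r_u)\,du\Big]\tag{10}$$

*has a unique bounded adapted solution. It satisfies*

$$|r_t-\delta e^{-\nu t}\mathbf e|\le(T+T^2)\delta^2.\tag{11}$$

*If the first components of $a$ and $b$ vanish, the first component of $r_t$ is $\delta e^{-\nu t}$.*

*For small $\delta$, there is a bounded control $\alpha$ whose state satisfies $\operatorname{Law}(X_t\mid\mathcal G_T)=\mu_{r_t,\theta_t}$ and, with $Y=X-\theta$,*

$$\alpha_t=-\mathbb E\Big[(R-b\cdot V)(Y_T,r_T)+\int_t^T(P-a_u\cdot V)(Y_u,r_u)\,du\ \Big|\ \mathcal F_t\Big].\tag{12}$$

**Proof.** With $p=\dot r$, equation (10) says that

$$dp=(\Lambda^2r-a)\,dt+dM,\qquad p_T=b-\Lambda r_T,$$

for a bounded $\mathbb G$-martingale $M$. For $\ell=p+\Lambda r$, this is equivalent to $d\ell=(\Lambda\ell-a)\,dt+dM$ with $\ell_T=b$. The unique solution is therefore

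$$\ell_t=\mathbb E_t\Big[e^{-\Lambda(T-t)}b+\int_t^Te^{-\Lambda(u-t)}a_u\,du\Big],\qquad r_t=\delta e^{-\nu t}\mathbf e+\int_0^te^{-\Lambda(t-u)}\ell_u\,du.$$

This proves the assertions about $r$. For small $\delta$, (11) keeps $r$ in a compact subset of $\mathcal O$.

Let $Y$ solve

$$dY_t=A(Y_t,r_t,p_t)\,dt+\sigma\,dW_t,\qquad Y_0=X_0,$$

and put $\alpha_t=A(Y_t,r_t,p_t)$. The state of $\alpha$ is $X=Y+\theta$.

Condition on $\mathcal G_T$. The drift of $Y$ becomes deterministic, and it is bounded with bounded $x$-derivatives of all orders. The Fokker–Planck equation for such a drift has a unique probability solution, also when $\sigma=0$. By (7), $\varrho(\cdot,r_t)$ is a solution starting from $m_0$. Thus $\operatorname{Law}(Y_t\mid\mathcal G_T)=\mu_{r_t,0}$.

By independence, $M$ is an $\mathbb F$-martingale and $[M,W]=0$. Since $A$ is affine in $p$, jumps of $M$ produce no correction in Itô's formula. Using (8), we get

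$$d\alpha_t=(P-a_t\cdot V)(Y_t,r_t)\,dt+\sigma A_x\,dW_t+V\cdot dM_t.$$

Both stochastic integrals are martingales. Moreover,

$$\alpha_T=(b-\Lambda r_T)\cdot V+S=-(R-b\cdot V)(Y_T,r_T).$$

Taking conditional expectations gives (12). ∎

### 3.4 Recovering the parameters from the moments

Since $Q$ is odd in $\xi$, we have $\mathbf z_k(\mu_{r,\theta})=e^{ik\theta}Z_k(r)$, where

$$Z_k(r)=\frac1{2\pi}\int_0^{2\pi}\cos\big(kQ(\xi,r)\big)\,d\xi=r_k+O(|r|^2).$$

So $Z$ has a smooth inverse near $0$. For a small fixed $z_*>0$, let $\mathcal U=\{z\in\mathbb C^K:z_1\ne0,\ |z|<z_*\}$. On $\mathcal U$ define the smooth maps

$$\vartheta(z)=\arg z_1\in\mathbb T,\qquad \mathsf r(z)=Z^{-1}\Big(\big(\operatorname{Re}(e^{-ik\vartheta(z)}z_k)\big)_{k=1}^K\Big).$$

Fix $\zeta\in C_c^\infty(\{z_1\ne0\})$ with values in $[0,1]$, equal to $1$ in a neighborhood of the compact set

$$\{(z_1,0,\dots,0):e^{-\nu T}\le|z_1|\le1\}.$$

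For small $\delta$, we have $\delta\operatorname{supp}\zeta\subset\mathcal U$.

If $r$ satisfies the bound (11) for some $t\in[0,T]$, then $Z(r)=\delta e^{-\nu t}\mathbf e+O(\delta^2)$. So for small $\delta$, every such $r$ and every $\theta$,

$$z=\mathbf z(\mu_{r,\theta})\quad\Longrightarrow\quad \zeta(z/\delta)=1,\quad\vartheta(z)=\theta,\quad\mathsf r(z)=r.\tag{13}$$

For vectors $a,b\in\mathbb R^K$, define

$$\Phi(x,z,a)=\zeta(z/\delta)\,(P-a\cdot V)\big(x-\vartheta(z),\mathsf r(z)\big),$$

$$\Psi(x,z,b)=\zeta(z/\delta)\,(R-b\cdot V)\big(x-\vartheta(z),\mathsf r(z)\big),$$

extended by zero for $z\notin\mathcal U$. These functions are smooth. They have mean zero in $x$, because $P,R,V$ are odd.

On $\delta\operatorname{supp}\zeta$ we have $|z|\le C\delta$ and $|z_1|\ge\delta/C$. Hence $|D\vartheta|\le C/\delta$, $|\mathsf r|\le C\delta$ and $|D\mathsf r|\le C$ there. By (9) and the chain rule, for $|a|,|b|\le\delta^2$,

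$$|\Phi|+|\Phi_x|+|\Psi|+|\Psi_x|\le C\delta^2,\qquad |D_z\Phi|+|D_z\Psi|\le C\delta.\tag{14}$$

The next lemma is what excludes equilibria outside the family $\mu_{r,\theta}$.

**Lemma 6.** *Let $\delta$ be small. For every input $(a,b)$, exactly one control satisfies*

$$\alpha_t=-\mathbb E\Big[\Psi(X_T,z_T,b)+\int_t^T\Phi(X_u,z_u,a_u)\,du\ \Big|\ \mathcal F_t\Big],\qquad z_t=\mathbf z\big(\operatorname{Law}(X_t\mid\mathcal G_T)\big).\tag{15}$$

*It is the control of Lemma 5.*

**Proof.** That control satisfies (15) by (11), (12) and (13).

Let $\alpha,\alpha'$ be two solutions, and let $\Delta$ be their distance in $L^2(dt\otimes d\mathbb P)$. Then

$$\|X_t-X_t'\|_2\le\sqrt T\,\Delta,\qquad \|z_t-z_t'\|_2\le K\|X_t-X'_t\|_2.$$

Subtract the two equations and use (14). This gives $\Delta\le C\delta\Delta$, so $\Delta=0$ when $C\delta<1$. ∎

### 3.5 The costs

Fix $\delta$ small enough for all of the above, and so that $(T+T^2)C\delta^2<1$ with the constant of (14). Put

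$$M_0=\max(1,\|f\|_\infty,\|g\|_\infty),\qquad L=(T+T^2)M_0,\qquad \mathsf h(q)=\big(L\,h(q^j/L)\big)_{j=1}^n,$$

with $h$ as in Section 2. Thus $\mathsf h$ is bounded, and $\mathsf h(q)=q$ for $|q|\le L$. Let $\bar\Lambda=\operatorname{diag}(\nu k^2)_{k=2}^K$.

For $\varepsilon>0$ and $z\in\mathcal U$, set $\mathsf q(z)=\varepsilon^{-1}(\mathsf r_2(z),\dots,\mathsf r_K(z))$ and

$$\mathsf a(z)=\varepsilon\big(0,\ f(\vartheta,\mathsf q)+\bar\Lambda^2\mathsf h(\mathsf q)\big),\qquad \mathsf b(z)=\varepsilon\big(0,\ g(\vartheta,\mathsf q)+\bar\Lambda\,\mathsf h(\mathsf q)\big).$$

Set $\mathsf q,\mathsf a,\mathsf b$ equal to zero outside $\mathcal U$. Choose $\varepsilon$ so small that $|\mathsf a|,|\mathsf b|\le\delta^2$. Define

$$\hat F(x,z)=\int_0^x\Phi(x',z,\mathsf a(z))\,dx',\qquad \hat G(x,z)=\int_0^x\Psi(x',z,\mathsf b(z))\,dx'.$$

These functions are periodic in $x$, because $\Phi$ and $\Psi$ have mean zero. They belong to $C_c^\infty(\mathbb T\times\mathbb C^K)$, because $\delta\operatorname{supp}\zeta$ is a compact subset of $\mathcal U$. They do not depend on $\sigma_0$.

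Let $F,G$ be the corresponding moment costs. By (14), their first two $x$-derivatives are $O(\delta^2)$, and Lemma 4 applies.

We claim that the equilibria are exactly the flows

$$m_t=\mu_{r_t,\theta_t},\qquad r_t=(\delta e^{-\nu t},\varepsilon q_t),\qquad q\text{ a solution of (R)},\tag{16}$$

and that for these flows $q_t=\mathsf q(\mathbf z(m_t))$. This will prove Theorem 2 for $d=1$.

### 3.6 Every equilibrium has the form (16)

Let $m$ be an equilibrium, with optimal control $\alpha$. Put

$$z_t=\mathbf z(m_t),\qquad a_t=\mathsf a(z_t),\qquad b=\mathsf b(z_T).$$

Then $(a,b)$ is an input, and (6) says that $\alpha$ solves (15). By Lemma 6, $m_t=\mu_{r_t,\theta_t}$, where $r$ solves (10).

The first components of $a$ and $b$ vanish, so $r_t=(\delta e^{-\nu t},\varepsilon q_t)$ for some adapted $q$ with $q_0=0$ and bounded derivative. By (13), $\vartheta(z_t)=\theta_t$ and $\mathsf q(z_t)=q_t$. Equation (10) becomes

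$$\dot q_t=\mathbb E_t\Big[\tilde g+\int_t^T\tilde f_u\,du\Big],\tag{17}$$

where

$$\tilde g=g(\theta_T,q_T)-\bar\Lambda\big(q_T-\mathsf h(q_T)\big),\qquad \tilde f_u=f(\theta_u,q_u)-\bar\Lambda^2\big(q_u-\mathsf h(q_u)\big).$$

It remains to show that $|q_t|\le L$. Fix a coordinate $j$, and put

$$\bar q(t)=M_0\int_0^t(1+T-u)\,du\le L,\qquad \omega_t=(q^j_t-\bar q(t))_+.$$

The process $\omega$ is adapted and Lipschitz, with $\omega_0=0$. Almost everywhere, $\dot\omega^2=\dot\omega\,(\dot q^j-\bar q')$. Since $\dot\omega$ is adapted, (17) and Fubini's theorem give

$$\mathbb E\int_0^T\dot\omega_t^2\,dt=\mathbb E\Big[\omega_T(\tilde g^j-M_0)+\int_0^T\omega_u(\tilde f^j_u-M_0)\,du\Big].$$

Where $\omega>0$ we have $q^j>0$, and hence $q^j-\mathsf h^j(q)\ge0$. The right side is therefore nonpositive. So $\omega=0$ and $q^j\le L$. The same argument applies to $-q^j$.

Thus $\mathsf h(q_t)=q_t$, and (17) is (R).

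### 3.7 Every flow (16) is an equilibrium

Let $q$ solve (R). Then $|q_t|\le L$ directly from the equation, so $\mathsf h(q_t)=q_t$. Put

$$a_t=\varepsilon\big(0,\ f(\theta_t,q_t)+\bar\Lambda^2\mathsf h(q_t)\big),\qquad b=\varepsilon\big(0,\ g(\theta_T,q_T)+\bar\Lambda\,\mathsf h(q_T)\big).$$

Since $f,g,\mathsf h$ are bounded, we may assume that $\varepsilon$ was chosen to make these expressions at most $\delta^2$ for all $(\theta,q)$. So $(a,b)$ is an input.

The process $r_t=(\delta e^{-\nu t},\varepsilon q_t)$ solves (10), and therefore satisfies (11). Let $m_t=\mu_{r_t,\theta_t}$ and $z_t=\mathbf z(m_t)$. By (13), we have $q_t=\mathsf q(z_t)$, $a_t=\mathsf a(z_t)$ and $b=\mathsf b(z_T)$.

The control of Lemma 5 has conditional state law $m_t$. It satisfies (15), which is now exactly (6). By Lemma 4 it is optimal, so $m$ is an equilibrium.

### 3.8 Higher dimensions

For $d>1$, use the same $\hat F$ and $\hat G$. Let $m_0$ be the product of $\mu_{\delta\mathbf e,0}$ and the uniform law on $\mathbb T^{d-1}$.

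By (6), components $2,\dots,d$ of an optimal control vanish. The arguments above apply unchanged to the first component. They show that in equilibrium $X^1$ is measurable with respect to $\sigma(X_0^1,W^1)\vee\mathcal G_T$. The remaining coordinates of $X_0$ are uniform and independent of $\sigma(X^1_0,W)\vee\mathcal G_T$. Hence the equilibria are the flows (16), multiplied by the uniform law on $\mathbb T^{d-1}$. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

Apply Theorem 2 to the functions $f,g$ of Section 2, for which $n+1=8$. Statement 1 then follows from Proposition 3.

A coin $\eta$ takes the values $\pm1$ and has conditional mean zero given $\sigma(\bigcup_{t<\tau}\mathcal G_t)$. So it is fair and independent of that $\sigma$-field, which contains $\sigma(B_t:t\le\tau)$. The increments of $B$ after $\tau$ are independent of $\mathcal G_\tau$. Therefore $\eta$ is independent of the whole path of $B$.

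The law of $(B,\eta)$, and hence that of $(B,m)$, is thus unique. For existence, take a fair sign $\eta$ independent of $B$, and let $\mathbb G$ be the usual augmentation of the filtration generated by $(B_t,\eta\mathbf 1_{t\ge\tau})$. Then $\eta$ is a coin. This proves statement 2.

In a strong equilibrium, $\eta$ would be measurable with respect to $B$, because it is a function of $m_T$. This is impossible for a fair sign independent of $B$, which proves statement 3.

Finally, if $\mathcal G_\tau=\sigma(\bigcup_{t<\tau}\mathcal G_t)$, a coin would satisfy $\eta=\lim_{t\uparrow\tau}\mathbb E_t\eta=0$. This proves statement 4. ∎

**Remarks.**

1. If $\sigma_0=0$, then $I=0$ and $\eta=0$ solves (3)–(4). By Theorem 2, the same game then has a deterministic equilibrium.
2. If $\eta$ is a coin, so is $-\eta$. Pathwise uniqueness therefore fails, as it must by the Yamada–Watanabe theorem of [8].
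3. The definitions in [8] also allow relaxed and externally randomized controls, subject to a compatibility condition. This adds no equilibria here. The estimate in Lemma 4 holds for each fixed realization of the noises and the flow, so the cost is pathwise strictly convex in the control. By conditional Jensen's inequality, an optimal control is then an ordinary control adapted to $X_0$, $W$ and the public information.

## 5. The coin appears in the large-population limit

Let $\sigma,\sigma_0>0$. Take the data of Theorem 1, with the first two $x$-derivatives of $F,G$ sufficiently small, as Theorem 2 allows. Consider $N$ players with independent initial states of law $m_0$ and dynamics

$$dX^i_t=\alpha^i_t\,dt+\sigma\,dW^i_t+\sigma_0\,dB_t.$$

The controls take values in the closed unit ball and are nonanticipating functions of all the state paths. Player $i$ pays the cost $J$, with $m$ replaced by the empirical flow $m^N$.

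**Corollary 7.** *For any sequence of closed-loop $\epsilon_N$-Nash equilibria with $\epsilon_N\to0$, the flows $m^N$ converge in law in $C([0,T];\mathcal P(\mathbb T^d))$ to the weak equilibrium of Theorem 1.*

**Proof.** Lift the game to $\mathbb R^d$. We use the main limit theorem of Lacker and Le Flem [15]. It applies because $\sigma>0$, the action set is compact and convex, the drift is the action, and the costs are bounded, continuous and convex in the action.

That theorem states that $(m^N)$ is tight, and that every limit law is the law of a flow $m$ with the following properties, where $\Theta=(m,B)$.

- The variables $X_0$, $W$ and $\Theta$ are independent, and $B$ is a Brownian motion in the filtration of $\Theta$.
- Some Borel feedback $\phi^*(t,X_t,\Theta_{\cdot\wedge t})$ with values in the action set is optimal among all such feedbacks. Its state equation has a strong solution, and $m_t=\operatorname{Law}(X_t\mid\Theta_{\cdot\wedge t})$.

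Let $\mathbb G$ be the usual augmentation of the filtration of $\Theta$. We only need to check that $\phi^*$ is optimal among all controls.

Let $\mathcal C$ be the set of such feedbacks that are $1$-Lipschitz in $x$. It is complete in the supremum norm. For $\phi\in\mathcal C$, let $X^{t,x}$ be the state that starts from $x$ at time $t$ and uses $\phi$. Define

$$\mathcal S\phi(t,x,\Theta_{\cdot\wedge t})=-\mathbb E\Big[D_xG(X_T^{t,x},m_T)+\int_t^TD_xF(X^{t,x}_u,m_u)\,du\ \Big|\ \Theta_{\cdot\wedge t}\Big],$$

using one fixed jointly Borel version of the conditional law of $\Theta$ given its past.

By Gronwall's lemma, changing $(x,\phi)$ to $(x',\phi')$ changes the state by at most $e^T(|x-x'|+T\|\phi-\phi'\|_\infty)$, pathwise. Since the $x$-derivatives of $F$ and $G$ are small, $\mathcal S$ maps $\mathcal C$ to itself and is a contraction.

By the flow property and independence, the control generated by its fixed point satisfies (6). It is thus optimal among all controls. The feedback $\phi^*$ costs no more, so it is optimal too.

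Every limit flow, projected to $\mathbb T^d$, is therefore a weak equilibrium. Theorem 1 identifies its law. ∎

## 6. What remains open

The example is finely tuned and has no potential structure built into it. Theorem 1 does not decide whether strong equilibria exist for generic smooth data, or for all smooth potential games.
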